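# LAYERING TRANSITIONS OF ALL ORDERS IN THE THREE-DIMENSIONAL TRANSVERSE ISING MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the three-dimensional Ising model in a transverse field $h$ and a bulk field $H$, next to a wall of up spins. Let $J_0$ be the coupling within the layers. For $0<h\le 1.1J_0$ and any ferromagnetic interlayer coupling, we prove that the film of up spins grows one layer at a time, through infinitely many first-order transitions at fields $H_1<H_2<\cdots<0$. For small $h$ we prove that there are no other jumps, we bound $H_k$ uniformly in $k$, and we show that $|H_k|=J_0e^{-k/\xi+o(k)}$, where $\xi$ is the bulk correlation length.

## I. INTRODUCTION

A wetting film bounded by a smooth interface can thicken by a sequence of first-order layering transitions [1]. De Oliveira and Griffiths [2] found such a sequence for a long-range wall potential, and Duxbury and Yeomans [3] showed by series expansion that thermal fluctuations can produce one.

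The classical problem has since been treated rigorously. Fröhlich and Pfister [4] developed the thermodynamics of the semi-infinite Ising model. Layering was established for the solid-on-solid model in Refs. [5], and for the low-temperature Ising model by Basuev [6].

Harris, Micheletti and Yeomans [7] argued that the quantum fluctuations of the transverse Ising model have the same effect at zero temperature. They computed each transition field to leading order in perturbation theory. They also noted that higher orders might dominate for thick films, so their calculation does not establish an infinite sequence at fixed couplings. Quantum Pirogov–Sinai theory controls finitely many competing phases [8] and a single rigid interface [9], but we know of no proof of quantum layering.

Here we give a proof that does not expand in the transverse field. For small transverse field we then determine the exact exponential rate at which the transitions accumulate. We know of no earlier proof identifying this rate for an Ising film, classical or quantum.

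The main tool is Gaussian domination [10,11] in the directions parallel to the wall. Infrared bounds in these directions were recently used for classical interfaces and surfaces by Jiang and Lang and by Ge, Li, Mei and Xia [12]. Our contour estimate follows the idea of deriving Peierls bounds from reflection positivity [13].

Section II defines the model, states the results and outlines the method. The proofs are in Sec. III, and Sec. IV contains our conclusions.

## II. QUALITATIVE REMARKS

The Hamiltonian is that of Ref. [7], with spin $\frac12$ and $J_0,j,h>0$:

$$
\mathcal H=-J_0\sum_{i=1}^N\sum_{\langle\mathbf x,\mathbf y\rangle}S_z(i,\mathbf x)S_z(i,\mathbf y)-j\sum_{i=0}^N\sum_{\mathbf x}S_z(i,\mathbf x)S_z(i+1,\mathbf x)-\sum_{i=1}^N\sum_{\mathbf x}\big[hS_x(i,\mathbf x)+HS_z(i,\mathbf x)\big].\tag{2.1}
$$

Each layer $i$ is a square lattice. Layer $0$ is frozen up and layer $N+1$ is frozen down. We let the area, and then $N$, tend to infinity. Where states coexist we select the one with the most down spins. Write $m_i=2\langle S_z(i,\mathbf x)\rangle$.

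At $h=0$ all interface positions are degenerate at $H=0$. The prediction of Ref. [7] for $h>0$ is that layer $k$ turns up at $H=-J_0\rho^k$, where

$$
\rho=\frac{jh^2}{16J_0^3}.
$$

(This field is called $H^*_{k-1}$ there.) To state our results, put $\omega(p)=2-\cos p_1-\cos p_2$ and

$$
I=\int_{[-\pi,\pi]^2}\frac{d^2p}{4\pi^2\sqrt{\omega(p)}},\qquad h_*=\frac{J_0}{I^2},\qquad m_0=\sqrt{1-(h/h_*)^{2/3}},
$$

$$
R=\sqrt{(J_0+j)^2+h^2/4},\qquad \rho_-=\frac{jh^2}{16R^3}.
$$

We show below that $h_*>1.1J_0$. Let $G(n)$ be the truncated correlation of two spins $2S_z$, separated by $n$ steps normal to the layers, in the bulk up phase at $H=0$. The correlation length is defined by $1/\xi=-\lim n^{-1}\ln G(n)$.

**Theorem 1.** *Let $0<h<h_*$ and $j>0$. There are fields $H_1<H_2<\cdots<0$, tending to zero, such that*

$$
m_k\le-m_0\ \text{ for }H\le H_k,\qquad m_k\ge m_0\ \text{ for }H>H_k .
$$

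*Moreover,*

$$
H_{k+1}-H_k\ge m_0J_0\rho_-^k,\qquad \liminf_{k\to\infty}\frac1k\ln\frac{|H_k|}{J_0}\ge-\frac1\xi .\tag{2.2}
$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that, if $0<j\le J_0$ and $0<h\le cJ_0$, then for every $k\ge1$*

$$
\Big(1+\frac j{J_0}\Big)^{-3k}\Big(1-\frac{Ch^2}{J_0^2}\Big)^k\le\frac{|H_k|}{J_0\rho^k}\le\Big(1-\frac{cj}{J_0}\Big)^{k-2}\Big(1+\frac{Ch^2}{J_0^2}\Big)^k.\tag{2.3}
$$

*All the $m_i$ are continuous at every $H<0$ other than the $H_k$.*

**Theorem 3.** *Under the hypotheses of Theorem 2,*

$$
\lim_{k\to\infty}\frac1k\ln\frac{|H_k|}{J_0}=-\frac1\xi .\tag{2.4}
$$

*Hence the film has $(\xi+o(1))\ln(J_0/|H|)$ layers as $H\uparrow0$.*

The method rests on two observations. First, at zero temperature a layer has two space dimensions and one time dimension. An infrared bound therefore keeps its magnetization away from zero, whatever its neighbours do, and it can change sign only by jumping.

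Second, an infinite field on layer 1 merely moves the wall by one step. This gives an exact sum rule, a lattice analogue of the contact theorem for fluids. It expresses $H$ through the effect of the interface on the layer next to the wall, so locating the transitions reduces to estimating how that effect crosses the film.

## III. CALCULATION OF $H_k$

### A. Path integral and correlation inequalities

Set

$$
\sigma=2S_z,\quad J=J_0/4,\quad J'=j/4,\quad \Gamma=h/2,\quad \lambda=-H/2 .
$$

We let the field on layer 1 take an independent value $b$. Thus the field $f$ acting on $\sigma$ is $b$ on layer 1 and $-\lambda$ elsewhere. The physical model has $b=-\lambda$.

In the path integral, spins $\sigma_u=\pm1$ live at points $u=(i,\mathbf x,t)$ and flip at isolated times. We write $\int du$ for a sum over sites and an integral over time, and $|X|$ for the corresponding measure of a set. In a bounded region $D$ with the outside spins fixed, a configuration has weight

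$$
\Gamma^{\#\text{flips}}\exp\int\Big[J\sum_{\parallel}\sigma\sigma'+J'\sum_{\perp}\sigma\sigma'+\sum f\sigma\Big]dt \tag{3.1}
$$

with respect to Lebesgue measure on the flip times. The first two sums run over bonds within and between layers.

This model is a limit of ordinary Ising ferromagnets under discretization of time [14]. We use the following standard consequences of the FKG inequality and convexity.

- Expectations of increasing functions increase with the fields and the boundary spins.
- There is a minimal Gibbs measure $\mu_{\lambda,b}$ on the half-space. It is invariant and ergodic under translations along the layers and in time, and left-continuous in the fields. It is the increasing limit of the minimal measures of the $N$-layer slabs.
- The energy per unit area of a slab is concave in the layer fields. For almost every value of one such field, its derivative is minus that layer's magnetization.
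- A slab has a unique Gibbs measure for all but countably many values of an added uniform field. When unique, this measure is the limit of ground states with periodic $L\times L$ layers.

In particular, $\mu_{\lambda,b}$ is an iterated local limit of periodic ground states. Write $m_i(\lambda,b)$ for its magnetizations and $m_i(\lambda)=m_i(\lambda,-\lambda)$. Freezing layer 1 up reproduces the original model shifted by one layer, so

$$
m_{i+1}(\lambda)\le m_{i+1}(\lambda,b)\le m_i(\lambda)\qquad(b\ge-\lambda).\tag{3.2}
$$

Let $G_D^{\eta,f}(u,v)$ be the truncated correlation in $D$ with boundary values $\eta\in[-1,1]$ and field $f$.

**Lemma 1.** *(a) If $|f|\le f'$, then $G_D^{\eta,f}\ge G_D^{+,f'}$. In particular, for $f\ge0$, $G^{+,f}_D$ decreases when $f$ increases or $D$ shrinks.*

*(b) Each of these correlations satisfies $G(u,z)\ge G(u,v)G(v,z)$.*

*Proof.* Discretize time and absorb the boundary values into the fields.

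For (a) we use the variables of Ellis and Monroe [15]. Take independent copies $\sigma^1,\sigma^2$ with field $f'$ and $\sigma^3,\sigma^4$ with field $f$, and put

$$
\alpha_{1,2}=\tfrac12\big[(\sigma^1+\sigma^2)\pm(\sigma^3+\sigma^4)\big],\qquad
\alpha_{3,4}=\tfrac12\big[(\sigma^3-\sigma^4)\pm(\sigma^1-\sigma^2)\big].
$$

The transformation is orthogonal, so the couplings remain ferromagnetic. The field term is $(f'+f)\alpha_1+(f'-f)\alpha_2$, with nonnegative coefficients.

By symmetry, a single-site moment vanishes unless its four exponents have equal parity. It is then nonnegative, because $\alpha_1\alpha_2\alpha_3\alpha_4=\frac14(\sigma^1\sigma^2-\sigma^3\sigma^4)^2$. Expanding the Boltzmann factor gives

$$
G^f-G^{f'}=\langle\alpha_3(u)\alpha_4(v)+\alpha_4(u)\alpha_3(v)\rangle\ge0 .
$$

Part (b) is Graham's inequality [16]. Condition on $\sigma_v$. The conditional covariance of $\sigma_u$ and $\sigma_z$ is nonnegative by FKG. The covariance of their conditional means is $G(u,v)G(v,z)/G(v,v)$, and $G(v,v)\le1$. ∎

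By (b), the limit defining $\xi$ exists and $0<G(n)\le e^{-n/\xi}$. Now take $z$ to be the mirror image of $u$ in the layer containing $v$. Applying (b) in the bulk, and then (a), gives

$$
G_D^{+,f}(u,v)\le e^{-n/\xi}\tag{3.3}
$$

whenever $f\ge0$ and $u,v$ are $n$ layers apart.

**Lemma 2.** *Let $\lambda'<\lambda$, let $f'$ be the field of $\mu_{\lambda',b}$, and put $\delta_i=m_i(\lambda',b)-m_i(\lambda,b)$. If $D$ is a box whose last layer is $k$, and $u\in D$ lies in layer $i$, then*

$$
\delta_i\ge J'\delta_{k+1}\int_{D\cap\,\text{layer }k}G_D^{+,|f'|}(u,v)\,dv.\tag{3.4}
$$

*In particular, with $\chi(B)=\Gamma^2(B^2+\Gamma^2)^{-3/2}$,*

$$
\delta_i\ge J'\chi(4J+2J'+|f_i'|)\,\delta_{i+1}.\tag{3.5}
$$

*Proof.* Couple the two measures monotonically and condition on the spins outside $D$. Raise the field of the lower measure to $f'$. Raise its boundary spins to those of the upper measure, except on layer $k+1$. Both changes increase $\langle\sigma_u\rangle$.

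Now interpolate linearly between the two configurations on layer $k+1$. Lemma 1(a) bounds the derivative from below, and averaging gives (3.4).

For (3.5), let $D$ be a long time interval at one site. The integral tends to the susceptibility $\chi$ of a single spin, whose magnetization in a field $B$ is $B/\sqrt{B^2+\Gamma^2}$. ∎

### B. A forbidden range of magnetizations

Consider a slab with periodic $L\times L$ layers, $L$ even, and arbitrary fields that are constant on each layer. Let $E$ be its ground-state energy. Write $\nabla\sigma$ for the spin difference across an oriented in-layer bond. Up to a constant, the in-layer interaction is $\frac J2\sum(\nabla\sigma)^2$.

Regard each column of $N$ spins as one site. All other terms of $\mathcal H$ are then identical real single-site operators. The Gaussian domination theorem of Dyson, Lieb and Simon [11] says that replacing $\nabla\sigma$ by $\nabla\sigma-g$, for any real bond field $g$, cannot lower the ground-state energy. That is,

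$$
\mathcal H-E\ \ge\ J\sum g\,\nabla\sigma-\frac J2\sum g^2 .\tag{3.6}
$$

**Lemma 3.** *If $h<h_*$, then $\bar m:=\inf_{i,\lambda,b}|m_i(\lambda,b)|\ge m_0$.*

*Proof.* Let $\phi$ be a normalized real eigenfunction of the lattice Laplacian $-\Delta$, with eigenvalue $2\omega(p)>0$. Put $A=\sum_{\mathbf x}\phi_{\mathbf x}\sigma_{i,\mathbf x}$ and $\tau=2\langle S_x(i,\mathbf x)\rangle$. Then

$$
\langle A(\mathcal H-E)^{-1}A\rangle\le\frac1{4J\omega(p)},\qquad \langle A(\mathcal H-E)A\rangle=2\Gamma\tau .
$$

The first relation is second-order perturbation theory applied to (3.6), with $g$ a small multiple of $\nabla\phi$ on layer $i$. The second is a double commutator. By the Schwarz inequality, $\langle A^2\rangle\le(\Gamma\tau/2J\omega)^{1/2}$.

Sum over an orthonormal eigenbasis. With $\bar\sigma$ the average spin of the layer,

$$
1\le\langle\bar\sigma^2\rangle+\Big(\frac{\Gamma\tau}{2J}\Big)^{1/2}\frac1{L^2}\sum_{p\ne0}\omega(p)^{-1/2}.
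$$

Choose fields at which the slab measure is unique, and let $L\to\infty$. The quantity $\langle\bar\sigma^2\rangle$ is at most the second moment of the average over any fixed block. By ergodicity, its upper limit is therefore at most $m_i^2$. Also $\tau^2+\langle\sigma\rangle^2\le1$. Hence

$$
(1-m_i^2)^{3/4}\le I(\Gamma/2J)^{1/2}=(h/h_*)^{1/2}.
$$

This inequality survives the remaining limits. ∎

To estimate $I$, write $\omega=2(1-\cos\frac{p_1+p_2}2\cos\frac{p_1-p_2}2)$ and expand. With $c_n=4^{-n}\binom{2n}n$, which is at most $(\pi n)^{-1/2}$,

$$
I=\frac1{\sqrt2}\sum_{n\ge0}c_{2n}c_n^2\le\frac1{\sqrt2}\Big(1+\frac{\zeta(3/2)}{\sqrt2\,\pi^{3/2}}\Big)<0.95 .
$$

Thus $h_*>1.1J_0$.

### C. A sum rule

Let $\varepsilon(\lambda)$ be the bulk ground-state energy per site. It is even and concave, with $|\varepsilon'|\le1$.

**Lemma 4.** *For $\lambda'<\lambda$, with $\delta_1(b)=m_1(\lambda',b)-m_1(\lambda,b)$,*

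$$
\int_{-\lambda'}^\infty\delta_1(b)\,db=\varepsilon(\lambda')-\varepsilon(\lambda)+\int_{-\lambda}^{-\lambda'}m_1(\lambda,b)\,db.\tag{3.7}
$$

*Proof.* Let $\varepsilon_N(b)$ be the energy per unit area of the slab, and write $\varepsilon_N=\varepsilon_N(-\lambda)$. For $b>J'$,

$$
-\frac{\Gamma^2}{2(b-J')}\le\varepsilon_N(b)+b-(\varepsilon_{N-1}-2J-J')\le0 .
$$

The upper bound uses a trial state with layer 1 up. For the lower bound, estimate the bonds inside layer 1 and those to the wall by their minima, and use $-\sigma_1\sigma_2\ge-\sigma_2-(1-\sigma_1)$. What remains at each site of layer 1 is $(b-J')(1-\sigma)-2\Gamma S_x$. Its least eigenvalue is at least $-\Gamma^2/[2(b-J')]$.

Integrating the derivative of $\varepsilon_N(b)+b$ gives, for the slab,

$$
\int_{-\lambda}^\infty\big(1-m_1^{(N)}\big)\,db=\varepsilon_{N-1}-\varepsilon_N+\lambda-2J-J'.
$$

The left side converges monotonically as $N\to\infty$. So $\varepsilon_N-\varepsilon_{N-1}$ converges, and its limit must be $\lim\varepsilon_N/N=\varepsilon(\lambda)$. Subtracting the resulting identities at $\lambda$ and $\lambda'$ gives (3.7). ∎

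### D. Proof of Theorem 1

The function $m_k(\lambda)$ is nonincreasing and right-continuous, and it avoids $(-\bar m,\bar m)$. Define

$$
\lambda_k=\inf\{\lambda:m_k(\lambda)<0\},\qquad H_k=-2\lambda_k .
$$

By (3.2), $\lambda_{k+1}\le\lambda_k$. We first show that $0\le\lambda_k\le2J'$ and $\lambda_k\to0$.

At $\lambda=2J'$, freeze the two neighbouring layers up. This bounds $m_k$ above by the magnetization of the minimal state of an isolated layer in zero field, which is nonpositive. So $\lambda_k\le2J'$.

Since $\varepsilon$ is even and concave, the extremal bulk magnetizations are nonnegative for $\lambda<0$ and nonpositive for $\lambda>0$. Now $m_k$ is at least the minimal bulk magnetization, so $\lambda_k\ge0$. Also $\lim_km_k$ is at most the maximal bulk magnetization. Thus for $\lambda>0$ all sufficiently distant layers have $m_k\le-\bar m$, and $\lambda_k\to0$.

The minimal bulk magnetization is therefore at most $-\bar m$ for $\lambda>0$. We record the consequence

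$$
\varepsilon(0)-\varepsilon(\lambda)\ge\bar m\lambda\qquad(\lambda>0).\tag{3.8}
$$

*Widths of the phases.* Take $\lambda=\lambda_k$, $-2J'\le\lambda'<\lambda_{k+1}$, and $b=-\lambda'+y$ with $y\ge0$. By (3.2),

$$
m_{k+1}(\lambda',b)\ge\bar m,\qquad m_{k+1}(\lambda,b)\le m_k(\lambda)\le-\bar m .
$$

So $\delta_{k+1}\ge2\bar m$. Put $B=4J+4J'$, so that $R^2=B^2+\Gamma^2$ and $\rho_-=J'\chi(B)$. Iterating (3.5) gives

$$
\delta_1\ge2\bar m\rho_-^{k-1}J'\chi(B+y).
$$

Now $\int_0^\infty\chi(B+y)\,dy=1-B/R\ge\Gamma^2/2R^2$, while the right side of (3.7) is at most $2(\lambda-\lambda')$. Letting $\lambda'\uparrow\lambda_{k+1}$, we obtain

$$
H_{k+1}-H_k\ge\bar mR\rho_-^k .\tag{3.9}
$$

The $H_k$ are thus strictly increasing and negative, and the first bound in (2.2) holds.

*The lower bound on the rate.* We may now take $\lambda'=0$ and $\lambda=\lambda_k$. The same argument gives

$$
2\lambda_k\ge J'(1-B/R)\inf_{b\ge0}\delta_2(b).
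$$

Fix integers $\ell>n$. Apply (3.4) to the box occupying layers $2,\dots,k$, with half-width $\ell$ in the other three directions, and with $u$ on its axis in layer 2.

Place $k/n+O(1)$ points along the axis at spacing $n$, starting and ending about $\ell$ layers from the two ends. Apply Lemma 1(b) along these points. By Lemma 1(a), each step contributes at least $G_\ell(n)$, the value of $G(n)$ in a cube of half-side $\ell$ with up boundary spins. The two end pieces contribute a factor bounded below independently of $k$, since correlations in a fixed connected box are strictly positive.

It follows that $\liminf k^{-1}\ln\lambda_k\ge n^{-1}\ln G_\ell(n)$. Let $\ell\to\infty$ and then $n\to\infty$. ∎

### E. Contours

From now on we choose units with $J=1$, and assume that $J'\le1$ and that $\Gamma$ is below a small absolute constant. Then $\rho=J'\Gamma^2/64$. The letters $c,C$ denote positive absolute constants.

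**Lemma 5.** *Fix $n$ space-time points and finitely many disjoint time intervals on in-layer bonds, of total duration $\ell$. On each interval prescribe opposite values for the two spins. In $\mu_{\lambda,b}$, the probability density for flips at the $n$ points together with all these prescriptions is at most $\Gamma^ne^{-2\ell}$.*

*Proof.* It suffices to treat a periodic ground state. Cut the time axis at the flips and at the ends of the intervals. Each specified flip inserts an operator $2\Gamma S_x$, of norm $\Gamma$.

Between cuts the evolution is $Pe^{-tP(\mathcal H-E)P}P$, where $P$ projects onto the prescribed values on, say, $p$ bonds. In (3.6), take $g=\pm2$ equal to the prescribed $\nabla\sigma$ on those bonds, and zero elsewhere. This gives $P(\mathcal H-E)P\ge2pP$. Multiplying the operator norms proves the lemma. ∎

The bound is the Peierls weight of an isolated layer in zero field, although the layers are coupled and the fields are arbitrary.

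A *leg* is a maximal time interval during which the spins of a given in-layer bond differ. Each flip is an endpoint of four legs, so the flips and legs of a layer form a graph. Its connected components are the *contours*.

By Lemma 5, legs are finite, and the expected number of self-avoiding paths of $n$ flips starting in a bounded region is $O((C\Gamma)^n)$. Hence all contours are almost surely finite.

The *interior* of a contour $\gamma$ consists of the points preceded at their site by an odd number of flips of $\gamma$. At each time its boundary is formed by the legs of $\gamma$. We use the following notation:

- $n$ is the number of flips of $\gamma$, which is even.
- $\ell$ is the total duration of its legs, and $s=n+\ell$ is its *size*.
- $V$ is the measure of its interior.

The interior has extent at most $s$ in every direction. At a time when $p$ legs are present it contains at most $\min(n,p^2/16)$ sites. Therefore $V\le\sqrt n\,\ell\le s^{3/2}$.

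An *island* is a connected component of down spins within one layer. Legs meeting at a flip border the same island, so each contour borders just one island. A bounded island lies inside the contour through its earliest flip, which we call its *outer contour*. Distinct islands have distinct outer contours.

Let $w(d\gamma)=\Gamma^ne^{-2\ell}\,dt_2\cdots dt_n$ be the measure on contours whose earliest flip is at the origin. Lemma 5 gives the following estimate.

**Product bound.** *The expected sum of a nonnegative function over tuples of distinct outer contours, in any layers, is at most its integral with each contour independently given the measure $w$ and translated over its layer.*

We also need

$$
\int e^s\,dw\le C\Gamma^2,\qquad a_1:=\int V\,dw=\frac{\Gamma^2}{64}+O(\Gamma^4),\qquad a_2:=\int V^2dw=\frac{\Gamma^2}{256}+O(\Gamma^4).\tag{3.10}
$$

To see this, explore a spanning tree of the contour. Each leg of each flip is either unused or leads to a new flip, earlier or later, at one of the two ends of its bond. There are at most $5^{4n}$ choices, and the duration of each tree leg is integrated against $e^{-t}dt$. So contours with $n$ flips contribute at most $(C\Gamma)^n$ to the first integral. For $n=2$ the interior is a single interval, with $V=t$ and $dw=\Gamma^2e^{-8t}dt$. This gives the leading terms.

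Each point is enclosed by finitely many contours. The quantity $\sigma_u(-1)^{\#\{\text{contours enclosing }u\}}$ is constant in a layer, and is nonrandom by ergodicity. If it is $+1$, all islands are bounded, and the product bound shows that a spin is down with probability at most $a_1$. The other case is symmetric.

Thus $\bar m\ge1-2a_1$, and all islands are bounded in any layer with $m_i>0$. The same argument shows that the up state of an isolated layer in zero field has magnetization at least $1-2a_1$.

### F. Proof of Theorem 2

The lower bound in (2.3) follows from (3.9) and $\bar m\ge1-2a_1$.

For the upper bound, let $0<\lambda<\lambda_k$ and $b\ge0$, and put $\delta_i(b)=m_i(0,b)-m_i(\lambda,b)$. In $\mu_{\lambda,b}$, all islands in layers $1,\dots,k$ are bounded.

*Reduction to the second layer.* Couple $\mu_{\lambda,b}$ and $\mu_{0,b}$ monotonically. Given layer 2, layer 1 feels a field $b+J'(1+\sigma_2)$. Call these fields $f$ and $f'$ in the two copies, so that $b\le f\le f'$.

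Let $D$ be a box in layer 1, centred at $u$. Then

$$
m_1(0,b)\le\mathbb E\langle\sigma_u\rangle_D^{+,f'},\qquad m_1(\lambda,b)\ge\mathbb E\langle\sigma_u\rangle_D^{+,f}-o(1)
$$

as $D$ grows. For the second bound, condition on the islands reaching $\partial D$. They contain $u$ with probability $o(1)$, and they leave up boundary conditions for the remaining spins.

Interpolating from $f$ to $f'$ and using Lemma 1(a) gives

$$
\delta_1(b)\le J'\delta_2(b)\liminf_D\ \partial_b\langle\sigma_u\rangle_D^{+,b},
$$

where the last expectation is in an isolated layer. The integral of that derivative over $b\ge0$ is at most $2a_1$. On the other hand, (3.7) and (3.8) give $\int_0^\infty\delta_1\,db\ge2\bar m\lambda$. By Fatou's lemma,

$$
\bar m\lambda\le a_1J'\sup_{b\ge0}\delta_2(b).\tag{3.11}
$$

Since $\delta_2\le2$ and $a_1J'=\rho(1+O(\Gamma^2))$, this settles $k=1$. Assume now that $k\ge2$.

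*Bridges and marks.* Let $Q$ be the box occupying layers $1,\dots,k$, with half-width $L$ in the other three directions. Its faces in those three directions form its *lateral boundary*. Let $u$ lie on its axis in layer 2, and condition on the spins outside $Q$.

With $\nu=(1-\sigma)/2$, the interlayer term of (3.1) is $J'(1-2\nu-2\nu'+4\nu\nu')$. Expand the exponentials of $4J'\nu\nu'$ and of the field term $2\lambda\nu$, in the manner of Fortuin and Kasteleyn [17]. Given the spins, this produces two Poisson processes:

- *bridges*, at rate $4J'$, between down spins in adjacent layers;
- *marks*, at rate $2\lambda$, on down spins in layers $2,\dots,k$.

The joint weight is a product of factors for the individual islands, bridges and marks. The only constraint between islands is that those in the same layer do not touch.

A *cluster* is a maximal set of islands in $Q$ joined by bridges. Let $M$ be the union of the clusters that carry a mark or touch the lateral boundary. Let $T$ be the union of the other clusters that have a bridge to layer $k+1$.

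Given $M$ and $T$, the remaining islands have no marks, and no bridges to $M$, $T$ or layer $k+1$. Summing over their mutual bridges restores the model with $\lambda=0$ and up boundary spins. Its magnetization at $u$ is at least $m_2(0,b)$. Hence

$$
\delta_2(b)\le2\,\mathbb P(u\in M)+2\,\mathbb P(u\in T).\tag{3.12}
$$

*Chains of islands.* Either event in (3.12) requires a chain of distinct islands starting at $u$, with consecutive islands joined by a bridge. We apply the product bound.

Let $o(z)$ be the overlap of the interiors of $\gamma$ and $\gamma'$ at relative translation $z$. One link of the chain contributes the symmetric kernel

$$
K(\gamma,\gamma')=\int\big(1-e^{-4J'o(z)}\big)\,dz\le4J'V(\gamma)V(\gamma').
$$

If both contours have two flips and $V\in[1,2]$, then $o(z)\ge\frac12$ on a set of measure at least 1. The inequality then improves by at least $cJ'^2$. Such contours have $w$-measure at least $c\Gamma^2$. The Hilbert–Schmidt norm of $K$ on $L^2(w)$ is therefore at most

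$$
q=4J'a_2(1-cJ')=\rho\,(1-cJ')(1+O(\Gamma^2)).
$$

For a given sequence of layers, chains of $n$ islands contribute at most $\langle V,K^{n-1}V\rangle\le a_2q^{n-1}$, times $2\lambda$ for a final mark or $4J'$ for a final bridge.

A chain reaching the lateral boundary has total size at least $L-1$. Inserting a factor $e^{s/2}$ for each island and using (3.10) bounds the probability of such a chain by $Ce^{-L/2}$. Summing over the sequences of layers, we find

$$
\mathbb P(u\in M)\le C\Gamma^2\lambda+Ce^{-L/2},\qquad \mathbb P(u\in T)\le\frac{F^{k-1}}{1-cJ'}.\tag{3.13}
$$

Here $F=q(1+O(q^2))$ is the smaller root of $F=q(1+F^2)$. It is the generating function for a nearest-neighbour walk on the layers to advance one step for the first time.

Insert (3.12) and (3.13) into (3.11), absorb the term proportional to $\lambda$, and let $L\to\infty$ and $\lambda\uparrow\lambda_k$. The result is

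$$
\lambda_k\le2\rho^k(1-cJ')^{k-2}(1+C\Gamma^2)^k ,
$$

which is the upper bound in (2.3).

*Absence of other jumps.* Let $\lambda>0$ differ from all the $\lambda_k$. Write $\mu_\lambda=\mu_{\lambda,-\lambda}$ and $\hat\mu=\lim_{\lambda'\uparrow\lambda}\mu_{\lambda'}$. Both are Gibbs measures at $\lambda$, and both satisfy Lemma 5. By right-continuity it suffices to show that their magnetizations agree.

The measure $\hat\mu$ lies between $\mu_\lambda$ and $\mu_{\lambda'}$, whose layers have the same signs for $\lambda'$ near $\lambda$. So in $\hat\mu$, as in $\mu_\lambda$, all components of minority spins in a layer are bounded.

Take independent samples of the two measures. Every point of disagreement is enclosed by a contour of one sample. An unbounded connected set of disagreements would give arbitrarily long chains of distinct contours with overlapping or adjacent interiors.

The translations for which two interiors overlap or are adjacent have measure at most $Cs^3s'^3$. By Lemma 5 and (3.10), the expected number of chains of length $n$ from a given point is at most $(C\Gamma^2)^n$. All disagreement components are therefore bounded.

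Following van den Berg [18], exchange the two samples on the component containing a given point. This preserves the product of the weights (3.1) and reverses the difference of the two spins. So the magnetizations agree. ∎

### G. Proof of Theorem 3

In view of (2.2), only an upper bound on $\lambda_k$ is needed. We follow $T$ from layer $k$ towards the wall until its cross-section is small, and then use the exact correlation bound (3.3).

Keep the setting of Sec. III F, with $k$ large, and choose

$$
L=k^2,\qquad r=\lceil k^{9/10}\rceil,\qquad s_0=k^{6/5},\qquad\theta=\frac1{4\sqrt{s_0}} .
$$

First reveal $M$. Then, for $i=k,k-1,\dots$, reveal the set $T_i$ of islands outside $M$ that are connected to layer $k+1$ using only layers $\ge i$. Let $Y_i$ be the part of $T_i$ in layer $i$.

Stop at the first $i$ in the range $k-2r<i\le k-r$ for which $|Y_i|\le r$. Let $\mathcal B$ be the event that there is no such $i$.

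*The effect of a small cross-section.* Suppose that we stop at $i$ and that $u\notin M$. The unrevealed islands can have bridges to the revealed ones only from layer $i-1$ to $Y_i$. Their law is therefore that of the model with $\lambda=0$ and up boundary spins in some region $D$, reweighted by

$$
W=\exp\Big(4J'\int_Y\nu\Big).
$$

Here $Y$ is the part of $D$ in layer $i-1$ that faces $Y_i$, so $|Y|\le r$.

We have $W\ge1$, and $W+2J'e^{4J'r}\int_Y\sigma$ is an increasing function. By FKG (compare Ref. [19]) and (3.3), the reweighting lowers $\langle\sigma_u\rangle$ by at most

$$
2J'e^{4J'r}\int_YG_D^{+}(u,v)\,dv\le2J're^{4J'r}e^{-(i-3)/\xi}.
$$

Consequently

$$
\delta_2(b)\le2\,\mathbb P(u\in M)+2\,\mathbb P(\mathcal B)+2J're^{4J'r}e^{-(k-2r-2)/\xi}.\tag{3.14}
$$

*The probability of not stopping.* By (3.10), the probability that some island inside $Q$ has an outer contour of size greater than $s_0$ is at most $CkL^3e^{-s_0}$.

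Call the other islands inside $Q$ *small*. Their outer contours satisfy $2\theta V\le s/2$. Let $T'$ be the set of small islands connected to layer $k+1$ through small islands. Define

$$
\theta_i=\theta\min\{1,e^{k-r-i}\},\qquad Z=\sum_{X\in T'}\theta_{i(X)}|X| ,
$$

where $i(X)$ is the layer of $X$. We claim that $\mathbb Ee^Z\le2$.

Expand $e^Z=\prod_X[1+(e^{\theta_{i(X)}|X|}-1)]$ as a sum over subsets of $T'$. Each subset is contained in a forest of islands and bridges, attached to layer $k+1$, all of whose leaves belong to the subset. We bound the expected sum over these forests by the product bound.

Let $U_n(\gamma,i)$ be the resulting weight of the trees of height at most $n$ rooted at a small contour $\gamma$ in layer $i$. Then $U_0=0$ and

$$
U_{n+1}(\gamma,i)\le\exp\Big[\theta_iV(\gamma)+4J'V(\gamma)\sum_{i'=i\pm1}\int V(\gamma')\,U_n(\gamma',i')\,w(d\gamma')\Big]-1,
$$

where the integral is over small contours. The subtraction of 1 excludes a leaf that is not in the subset.

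Suppose that $U_n\le e^{2\theta_iV}-1$, and hence $U_n\le2\theta_iVe^{s/2}$. Since $\theta_{i\pm1}\le e\theta_i$, Eq. (3.10) bounds the second term in the bracket by $C\Gamma^2\theta_iV\le\theta_iV$. So the same bound holds for $U_{n+1}$, and by induction for all $n$.

The roots lie in layer $k$, where $\theta_k=\theta e^{-r}$. Summing over them gives

$$
\mathbb Ee^Z\le\exp\big(CL^3\theta e^{-r}\big)\le2
$$

for large $k$, as claimed.

If $\mathcal B$ occurs and all islands inside $Q$ are small, then $T'$ has measure greater than $r$ in each of $r$ layers with $\theta_i=\theta$. So $Z\ge\theta r^2\ge k^{6/5}/4$, and

$$
\mathbb P(\mathcal B)\le Ck^7e^{-k^{6/5}}+2e^{-k^{6/5}/4}.
$$

Insert this and the first bound of (3.13) into (3.14). All the estimates are uniform in $b\ge0$ and $\lambda<\lambda_k$. Equation (3.11) then gives

$$
\lambda_k\le\exp\big(-k/\xi+O(k^{9/10})\big),
$$

with an implied constant depending on the couplings. Together with (2.2), this proves (2.4). ∎

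## IV. CONCLUSIONS

For every $0<h<h_*$ and every $j>0$, quantum fluctuations produce infinitely many first-order layering transitions. No layer is skipped, and Eq. (2.2) gives an explicit lower bound on the width of each phase.

For small $h$, our results settle the question about higher orders raised in Ref. [7]. Equation (2.3) shows that the formula obtained there is correct uniformly in $k$, in the sense that

$$
\big(|H_k|/J_0\big)^{1/k}=\frac{jh^2}{16J_0^3}\Big[1+O\Big(\frac j{J_0}+\frac{h^2}{J_0^2}\Big)\Big].
$$

The neglected terms nevertheless matter for thick films. When $h^2\ll jJ_0$, Eq. (2.3) shows that the leading-order formula overestimates $|H_k|$ by a factor growing exponentially with $k$. The exact rate of decay is the inverse bulk correlation length.

We have not determined the subexponential factor in $H_k$, nor proved (2.4) for all $h<h_*$. Whether layering persists up to the bulk critical transverse field is also left open.
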